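\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cB}{\overline{B}}

\begin{document}

\title[A short proof of the Lasry-Lions theorem on manifolds]{Regularization by sup-inf convolutions: a short proof of the Lasry-Lions theorem on manifolds of bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Azagra and Ferrera proved that, on a Riemannian manifold of finite or infinite dimension with bounded sectional curvature and positive injectivity and convexity radii, the sup-inf convolutions $(f_\lambda)^\mu$ of a bounded, uniformly continuous function $f$ are globally $C^{1,1}$ and converge uniformly to $f$. We give a short, self-contained proof of their theorem. We compare the points where the outer supremum is attained for two nearby values of the variable, and obtain the Lipschitz estimate for the gradient by completing a square. Curvature enters through a single elementary inequality for Jacobi fields.

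The argument is the same in every dimension, and it removes a factor $6$ from their infinite dimensional estimate.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent Let $M$ be a connected Riemannian manifold modelled on a Hilbert space of finite or infinite dimension. The inf and sup convolutions of a bounded function $f:M\to\R$, with parameters $\lambda,\mu>0$, are
$$
f_{\lambda}(x)=\inf_{y\in M}\Big\{f(y)+\frac{1}{2\lambda}d(x,y)^{2}\Big\},\qquad
f^{\mu}(x)=\sup_{y\in M}\Big\{f(y)-\frac{1}{2\mu}d(x,y)^{2}\Big\}.
$$
When $M$ is a Hilbert space, Lasry and Lions \cite{LL} showed that $(f_\lambda)^\mu$ has a Lipschitz gradient for $\mu<\lambda$, and that it approximates $f$ uniformly if $f$ is uniformly continuous; see also \cite{Bernard2}. Bernard \cite{Bernard} carried the method over to Lax-Oleinik semigroups on compact manifolds. There are local versions for noncompact manifolds \cite[Appendix B]{FFR} and for spacetimes \cite{Metsch}. The global theorem for manifolds of bounded curvature, with explicit constants, is due to Azagra and Ferrera \cite[Theorem 1.1]{AF}. Our purpose is to give a simpler proof of it, in the following slightly stronger form. We write $i(M)$ for the injectivity radius of $M$.

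\begin{theorem}\label{main}
Let $M$ be a Riemannian manifold, of finite or infinite dimension, whose sectional curvature satisfies $|K|\leq K_0$, and assume that $i(M)>0$. Let $f:M\to\R$ be bounded and let $q>1$. There is $\lambda_0>0$ such that, whenever $0<\lambda\leq\lambda_0$ and $0<\mu\leq\lambda/2q$:
\begin{enumerate}
\item $(f_\lambda)^\mu\in C^{1,1}(M)$ and $\Lip\big(\nabla (f_\lambda)^\mu\big)\leq q/\mu$.
\item $(f_\lambda)^\mu$ is uniformly locally $\frac{q}{2\mu}$-semiconvex and uniformly locally $\frac{q}{2\mu}$-semiconcave.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(3)] If $f$ is uniformly continuous, then $(f_\lambda)^\mu\to f$ uniformly on $M$ as $\lambda,\mu\to0^+$.
\item[(4)] If $f$ is Lipschitz, then $\Lip\big((f_\lambda)^\mu\big)\leq\Lip(f)$ for all $\lambda,\mu>0$, and $\Lip\big((f_\lambda)^\mu\big)\to\Lip(f)$ as $\lambda,\mu\to0^+$.
\end{enumerate}
\end{theorem}

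In \cite{AF} the bound in (1) is $q/\mu$ in finite dimension and $6q/\mu$ in infinite dimension. The convexity radius is also assumed there to be positive, which we will not use. Our $\lambda_0$ is given in \eqref{constants}, in terms of $K_0$, $q$, the oscillation of $f$ and $i(M)$. The threshold obtained in \cite{AF} depends on $i(M)$ as well, through the radius chosen in formula (3.1) of that paper.

The terms in the statement have the same meaning as in \cite{AF}. If $d(x,y)<i(M)$, we write $L_{yx}:T_yM\to T_xM$ for parallel translation along the minimizing geodesic from $y$ to $x$. A function is called convex on a set if it is convex along each geodesic segment contained in that set.

\begin{definition}
A function $u\in C^1(M)$ belongs to $C^{1,1}(M)$ if, for some $C\geq0$, every point has a neighborhood in which
$$
\|L_{yx}\nabla u(y)-\nabla u(x)\|\leq C\,d(x,y).
$$
The infimum of these constants is $\Lip(\nabla u)$.
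\end{definition}

\begin{definition}
A function $u$ is \emph{uniformly locally $C$-semiconvex} if there is $R>0$ such that $u+C\,d(\cdot,x_0)^2$ is convex on $B(x_0,R)$ for all $x_0\in M$. It is \emph{uniformly locally $C$-semiconcave} if $-u$ has this property.
\end{definition}

Azagra and Ferrera first prove (2), by means of a convexity lemma on $M\times M$. They then deduce (1) from a general theorem on functions that are both semiconvex and semiconcave. That theorem rests on a third order expansion of compositions of exponential maps and, for the constant $q/\mu$, on Bangert's version of Alexandrov's theorem, which is finite dimensional.

We prove (1) directly, and (2) is then immediate, so none of these tools is needed. The model is the following computation in a Hilbert space. For $\mu\leq\lambda/2$ the function $w\mapsto f_\lambda(w)-\|x-w\|^2/2\mu$ is strongly concave. It therefore has a maximizer $z$, away from which it decays quadratically. If $z'$ is the maximizer for another point $x'$, adding the two decay inequalities gives
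$$
\|z'-z\|^2\leq2\langle z'-z,x'-x\rangle,\quad\text{that is,}\quad \|(z'-x')-(z-x)\|\leq\|x'-x\|.
$$
Since the gradient of $(f_\lambda)^\mu$ at $x$ is $(z-x)/\mu$, this is the desired estimate. The computation is the classical monotonicity argument for proximal maps, which goes back to Minty \cite{Minty} and Moreau \cite{Moreau}; for the corresponding statement about semiconvex functions see \cite[Lemma 2.5]{DD}. Our observation is that on $M$, if one reads everything in $T_xM$, curvature only adds an error that is a small multiple of $d(x,x')^2$, and this does not prevent one from completing the square.

For convex functions on manifolds, the smoothness of the single envelope $f_\lambda$ is studied in \cite{AF06}, in \cite[Appendix G]{CB} (which relies on the general theorem of \cite{AF} just mentioned) and in \cite[Theorem 11]{MRP}. With \cite{AF} we share the standard first steps: localizing the convolutions, and viewing $f_\lambda$ as an infimum of functions whose Hessians are bounded above.

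The paper is arranged as follows. Section 2 contains the properties of the convolutions that do not involve curvature. Section 3 contains the Jacobi field estimate. The main argument is in Section 4, and Section 5 completes the proof of Theorem \ref{main}.

We write $B(x,r)$ and $\cB(x,r)$ for open and closed balls, and
$$
h_y(x)=\tfrac12 d(x,y)^2 .
$$
Besides the Jacobi equation, we use only the following basic facts, for which see \cite{Klingenberg, Lang}. If $r\leq i(M)$, then $\exp_y$ is a diffeomorphism from the open ball of radius $r$ in $T_yM$ onto $B(y,r)$, and the radial geodesics are the unique minimizing ones. Thus $h_y=\frac12\|\exp_y^{-1}\|^2$ is smooth on $B(y,r)$, and $\nabla h_y(x)=-\exp_x^{-1}(y)$ by the Gauss lemma. The Hessian $D^2h_y(x)$ is regarded as an operator on $T_xM$.

\section{Elementary properties of inf and sup convolutions}

Both propositions in this section are well known. The second one appears, for complete geodesic spaces, in \cite[Lemma 4.5]{LN}, and we repeat the argument with almost minimizing paths. Since $f^\mu=-(-f)_\mu$, each statement about $f_\lambda$ has a counterpart for $f^\mu$.

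\begin{proposition}\label{localization}
Suppose that $\sup f-\inf f\leq\omega<\infty$. Then $\inf f\leq f_\lambda\leq f$, and the infimum defining $f_\lambda(x)$ may be restricted to any set containing $\cB(x,\sqrt{2\lambda\omega})$. If $f$ is uniformly continuous, then $f_\lambda\to f$ uniformly as $\lambda\to0^+$.
\end{proposition}

\begin{proof}
The inequalities are clear. If $d(x,y)>\sqrt{2\lambda\omega}$, then $f(y)+d(x,y)^2/2\lambda>f(x)$, so $y$ is a worse competitor than $x$. Consequently $f_\lambda(x)\geq\inf\{f(y):d(x,y)\leq\sqrt{2\lambda\omega}\}$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{lipschitz}
If $f$ is bounded and Lipschitz, then $\Lip(f_\lambda)\leq\Lip(f)$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
Given $x,x',y\in M$ and $\delta>0$, there is $y'$ with
$$
d(x',y')\leq d(x,y),\qquad d(y,y')\leq d(x,x')+\delta .
$$
Indeed, if $d(x',y)\leq d(x,y)$, take $y'=y$. Otherwise choose $y'$ with $d(x',y')=d(x,y)$ on a path from $y$ to $x'$ of length less than $d(x',y)+\delta$; then $d(y,y')\leq d(x',y)+\delta-d(x,y)\leq d(x,x')+\delta$. Using $y'$ as a competitor at $x'$, we get
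$$
f_\lambda(x')\leq f(y)+\frac{1}{2\lambda}d(x,y)^2+\Lip(f)\big(d(x,x')+\delta\big).
$$
Take the infimum over $y$, let $\delta\to0$, and exchange $x$ and $x'$.
\end{proof}

\section{An estimate for the squared distance}

In this section $|K|\leq K_0$, and $\eps,r$ are real numbers with
$$
0<\eps\leq1,\qquad 0<r\leq i(M),\qquad K_0r^2\leq\eps .
$$
The next lemma is a weak form of classical comparison estimates (see Karcher \cite{Karcher}). We include a proof, valid in any dimension.

\begin{lemma}\label{jacobi}
If $d(x,y)<r$, then
$$
\|D^2h_y(x)-I\|\leq\eps\qquad\text{and}\qquad\|d(\exp_y^{-1})(x)\|\leq1+\eps .
$$
\end{lemma}

\begin{proof}
Let $w\in T_xM$, let $c$ be a curve with $c(0)=x$ and $c'(0)=w$, and put $\Gamma(s,t)=\exp_y\big(t\exp_y^{-1}c(s)\big)$ for $0\leq t\leq1$. Then $J=\partial_s\Gamma(0,\cdot)$ is a Jacobi field along $\gamma=\Gamma(0,\cdot)$, with $J(0)=0$ and $J(1)=w$. Differentiating $\partial_t\Gamma(s,0)=\exp_y^{-1}c(s)$ and $\partial_t\Gamma(s,1)=\nabla h_y(c(s))$ covariantly in $s$ gives
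$$
J'(0)=d(\exp_y^{-1})(x)\,w,\qquad J'(1)=D^2h_y(x)\,w .
$$
Identify the tangent spaces along $\gamma$ by parallel translation. It is enough to show that $\|J'(t)-w\|\leq\eps\|w\|$ for all $t$.

The operator $X\mapsto R(X,\gamma')\gamma'$ is self-adjoint, and its quadratic form is at most $K_0r^2\|X\|^2$ in absolute value, so its norm is at most $\eps$. With $m=\max\|J\|$, the Jacobi equation gives $\|J''\|\leq\eps m$. As $w=\int_0^1J'$,
$$
\|J'(t)-w\|\leq\int_0^1\eps m\,|t-s|\,ds\leq\frac{\eps m}{2}.
$$
Since $J(0)=0$, we have $m\leq\max\|J'\|\leq\|w\|+m/2$. Hence $m\leq2\|w\|$, and the lemma follows.
\end{proof}

\begin{corollary}\label{three}
Let $x,x',y$ be points at mutual distances less than $r/2$, and let $a=\exp_x^{-1}(x')$. Then
\begin{gather}
\big\|L_{x'x}\exp_{x'}^{-1}(y)-\exp_x^{-1}(y)+a\big\|\leq\eps\|a\|,\label{transport}\\
\Big|h_y(x')-h_y(x)+\langle\exp_x^{-1}(y),a\rangle-\tfrac12\|a\|^2\Big|\leq\tfrac{\eps}{2}\|a\|^2,\label{taylor}\\
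\big\|\exp_y^{-1}(x')-\exp_y^{-1}(x)\big\|\leq(1+\eps)\,d(x,x').\label{log}
\end{gather}
\end{corollary}

\begin{proof}
The geodesic $t\mapsto\exp_x(ta)$, $0\leq t\leq1$, stays in $B(y,r)$. Integrate the first estimate of Lemma \ref{jacobi} along it once to get \eqref{transport}, and twice to get \eqref{taylor}. Integrate the second one to get \eqref{log}.
\end{proof}

\section{Maximizers and Lipschitzness of the gradient}

Let $M$, $f$ and $q$ be as in Theorem \ref{main}. Fix $\omega>0$ with $\sup f-\inf f\leq\omega$. Define $\eps\in(0,\frac15)$ by $1/q=1-5\eps$, choose a real number $r>0$ with $r\leq i(M)$ and $K_0r^2\leq\eps$, and set
\begin{equation}\label{constants}
\rho=\frac{r}{10},\qquad \lambda_0=\frac{\rho^2}{2\omega}.
\end{equation}
Let $0<\lambda\leq\lambda_0$ and $0<\mu\leq\lambda/2q$, and write
$$
u=(f_\lambda)^\mu,\qquad \Phi_x=f_\lambda-\frac1\mu h_x,\qquad\text{so that}\quad u(x)=\sup_M\Phi_x .
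$$
By Proposition \ref{localization}, the oscillation of $f_\lambda$ is at most $\omega$, and both convolutions may be computed over closed balls of radius $\rho$.

\begin{lemma}\label{key}
For each $x\in M$ there is a point $z=z(x)\in\cB(x,\rho)$ such that $\Phi_x(z)=u(x)$ and
\begin{equation}\label{decay}
\Phi_x(w)\leq u(x)-\frac{(1+\eps)^2}{4\mu}\,d(w,z)^2\quad\text{for all } w\in\cB(x,2\rho).
\end{equation}
\end{lemma}

\begin{proof}
On $\cB(x,4\rho)$ we have
$$
\Phi_x=\inf_{y\in\cB(x,5\rho)}\Big\{f(y)+\frac1\lambda h_y-\frac1\mu h_x\Big\}.
$$
The distances involved are at most $9\rho<r$. By Lemma \ref{jacobi}, the Hessian of each function in braces is bounded above on $\cB(x,4\rho)$ by
$$
\frac{1+\eps}{\lambda}-\frac{1-\eps}{\mu}\leq\frac{(1+\eps)(1-5\eps)-2(1-\eps)}{2\mu}\leq-\frac{(1+\eps)^2}{2\mu}=:-\kappa .
$$
Let $w_0,w_1\in\cB(x,2\rho)$. The minimizing geodesic $\sigma:[0,1]\to M$ joining them has length at most $4\rho$, so it stays in $\cB(x,4\rho)$. The function $t\mapsto\Phi_x(\sigma(t))+\frac\kappa2d(w_0,w_1)^2t^2$ is then an infimum of concave functions, hence concave. As $\Phi_x\leq u(x)$, it follows that
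\begin{equation}\label{concave}
u(x)\geq(1-t)\Phi_x(w_0)+t\,\Phi_x(w_1)+\frac\kappa2\,t(1-t)\,d(w_0,w_1)^2\qquad(0\leq t\leq1).
\end{equation}

Take $z_n\in\cB(x,\rho)$ with $\Phi_x(z_n)\to u(x)$. By \eqref{concave} with $t=\frac12$, this is a Cauchy sequence. By \eqref{log}, so is $\exp_x^{-1}(z_n)$ in the Hilbert space $T_xM$. Hence $z_n$ converges to some $z\in\cB(x,\rho)$. Being an infimum of continuous functions, $\Phi_x$ is upper semicontinuous, so $\Phi_x(z)=u(x)$. Finally, put $w_0=z$ and $w_1=w$ in \eqref{concave}, subtract $(1-t)u(x)$, divide by $t$ and let $t\to0^+$. This gives \eqref{decay}.
\end{proof}

\begin{proposition}\label{gradient}
The function $u$ is of class $C^1$, with $\nabla u(x)=\frac1\mu\exp_x^{-1}(z(x))$, and
\begin{equation}\label{lipgrad}
\|L_{x'x}\nabla u(x')-\nabla u(x)\|\leq\frac{1+2\eps}{\mu}\,d(x,x')\quad\text{whenever } d(x,x')\leq\rho .
\end{equation}
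\end{proposition}

\begin{proof}
Let $d(x,x')\leq\rho$, $z=z(x)$ and $z'=z(x')$. These four points are at mutual distances at most $3\rho<r/2$, and $z,z'$ belong to both $\cB(x,2\rho)$ and $\cB(x',2\rho)$. Consider the following vectors of $T_xM$:
$$
a=\exp_x^{-1}(x'),\qquad v=\exp_x^{-1}(z),\qquad v'=\exp_x^{-1}(z').
$$
By \eqref{log}, $\|v'-v\|\leq(1+\eps)d(z,z')$. So \eqref{decay}, applied at $x'$ with $w=z$ and at $x$ with $w=z'$, yields
\begin{align*}
u(x)+\frac{h_z(x)-h_z(x')}{\mu}=\Phi_{x'}(z)&\leq u(x')-\frac{\|v'-v\|^2}{4\mu},\\
u(x')-\frac{h_{z'}(x)-h_{z'}(x')}{\mu}=\Phi_{x}(z')&\leq u(x)-\frac{\|v'-v\|^2}{4\mu}.
\end{align*}
Using \eqref{taylor} with $y=z$ and with $y=z'$, we obtain
\begin{equation}\label{sandwich}
\begin{split}
\langle v,a\rangle-\frac{1+\eps}{2}\|a\|^2+\frac14\|v'-v\|^2&\leq\mu\big(u(x')-u(x)\big)\\
&\leq\langle v',a\rangle-\frac{1-\eps}{2}\|a\|^2-\frac14\|v'-v\|^2 .
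\end{split}
\end{equation}
Comparing the two ends gives $\|v'-v\|^2\leq2\langle v'-v,a\rangle+2\eps\|a\|^2$. We complete the square:
\begin{equation}\label{square}
\|v'-v-a\|\leq\sqrt{1+2\eps}\,\|a\|\leq(1+\eps)\|a\| .
\end{equation}

In particular $\|v'-v\|\leq3\|a\|$, and \eqref{sandwich} shows that
$$
\big|\mu\big(u(\exp_xa)-u(x)\big)-\langle v,a\rangle\big|\leq3\|a\|^2\qquad\text{for all } a\in T_xM \text{ with }\|a\|\leq\rho .
$$
Thus $u$ is Fr\'echet differentiable at every $x$, with $\nabla u(x)=v/\mu$. By \eqref{transport} with $y=z'$, and by \eqref{square},
\begin{align*}
\mu\,\|L_{x'x}\nabla u(x')-\nabla u(x)\|&\leq\|L_{x'x}\exp_{x'}^{-1}(z')-v'+a\|+\|v'-v-a\|\\
&\leq(1+2\eps)\|a\| .
\end{align*}
This is \eqref{lipgrad}. It implies that $\nabla u$ is continuous, because parallel translation from $x$ to $x'$ depends continuously on $x'$.
\end{proof}

\section{Proof of Theorem \ref{main}}

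We keep the notation of Section 4. Since $(1+2\eps)(1-5\eps)\leq1-\eps$, we have
\begin{equation}\label{q}
1+2\eps\leq q(1-\eps)\leq q .
\end{equation}
Hence (1) follows from Proposition \ref{gradient}.

To prove (2), let $x_0\in M$ and let $\gamma$ be a unit speed geodesic in $B(x_0,r)$. As $\gamma'$ is parallel and short arcs of $\gamma$ are minimizing, \eqref{lipgrad} shows that $(u\circ\gamma)'=\langle\nabla u\circ\gamma,\gamma'\rangle$ is Lipschitz with constant $(1+2\eps)/\mu$. On the other hand, Lemma \ref{jacobi} and \eqref{q} give
$$
\frac q\mu\,(h_{x_0}\circ\gamma)''\geq\frac{q(1-\eps)}{\mu}\geq\frac{1+2\eps}{\mu}.
$$
So both functions $\frac{q}{2\mu}d(\cdot,x_0)^2\pm u$ have nondecreasing derivative along $\gamma$, and they are convex on $B(x_0,r)$. The radius $r$ does not depend on $x_0$, which proves (2).

For all $\lambda,\mu>0$ we have $f_\lambda\leq(f_\lambda)^\mu\leq f^\mu$, so (3) follows from Proposition \ref{localization}.

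Finally, let $f$ be Lipschitz. Two applications of Proposition \ref{lipschitz} give $\Lip\big((f_\lambda)^\mu\big)\leq\Lip(f)$. Lipschitz constants are lower semicontinuous under pointwise convergence, so (3) gives $\Lip(f)\leq\liminf_{\lambda,\mu\to0^+}\Lip\big((f_\lambda)^\mu\big)$. This proves (4). \qed

\end{document}
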